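\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage{indentfirst}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\sO}{\mathsf O}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Bell nonlocality threshold of two-photon polarization states
with strong colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a Bell state of weight $p$ mixed with colored noise and with
white noise of weight $w$. This state violates the CHSH inequality for
$w<1-\sqrt{1-p^2}$. For small $p$ we construct a local hidden variable
model, valid for arbitrary generalized measurements on both photons,
whenever $w\ge\frac12p^2(1+Cp^{1/104})$. Hence, to leading order in $p$,
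no Bell test tolerates more white noise than the CHSH test, whatever its
numbers of settings and outcomes. The best earlier models known to us
need $w$ of order $p^2\ln(1/p)$. The result extends to all two-qubit
states with maximally mixed marginals near a perfectly correlated
classical state.
\end{abstract}

\section{Introduction}

In 1989 Werner~\cite{Werner} found entangled states whose statistics under
projective measurements can be reproduced by local hidden variables.
Barrett~\cite{Barrett} later did the same for generalized measurements
(POVMs). So when a noisy entangled state satisfies the
Clauser-Horne-Shimony-Holt (CHSH) inequality~\cite{CHSH}, two explanations
are possible. Either a better Bell test is needed, or the state is local
and no test will succeed.

Most of what is known about this alternative concerns white noise. A Bell
state mixed with white noise is local for projective measurements exactly
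up to the visibility $1/K_G(3)$, where $K_G(3)$ is the Grothendieck
constant of order three~\cite{AGT}. This visibility is close to $0.692$
(see~\cite{Porto} for current bounds), and the CHSH test is not
optimal~\cite{Vertesi}. Recently Zhang, Zang, Bai and Chen~\cite{ZZBC}
gave a computer-assisted proof that POVMs do not change this threshold.
Their proof uses the full rotational symmetry of the state. For less
symmetric states, a substantial gap remains between local models and known
violations, even for projective measurements~\cite{Porto}.

For photon pairs from parametric down-conversion the dominant noise is
colored~\cite{Cabello}. In this paper we close the gap, to leading order,
in the regime where colored noise is strong.

\section{Nonlocality detection under colored and white noise}

Cabello, Feito and Lamas-Linares~\cite{Cabello} showed that colored noise
alone does not remove the CHSH violation, and Bovino et al.~\cite{Bovino}
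tested this in an experiment. To describe the data, Dotsenko and
Voronov~\cite{DV} added a small amount of white noise:
\begin{equation}\label{state}
\rho=p|\Phi^+\rangle\langle\Phi^+|
+\frac r2\bigl(|00\rangle\langle00|+|11\rangle\langle11|\bigr)
+\frac w4 I,\qquad p+r+w=1,
\end{equation}
where $|\Phi^+\rangle=(|00\rangle+|11\rangle)/\sqrt2$ and $p,r,w\ge0$. They
showed that $\rho$ is entangled exactly for $3p+r>1$, that is, for $w<2p$,
and they studied its CHSH violation.

The correlation matrix of \eqref{state} is $T=\mathrm{diag}(p,-p,1-w)$. By
the Horodecki criterion~\cite{Horodecki}, the largest CHSH value of a state
is $2\sqrt{T_1^2+T_2^2}$, where $T_1\ge T_2$ are the two largest singular
values of $T$. A violation therefore occurs exactly for
$w<1-\sqrt{1-p^2}$.

In the opposite direction, mixing the Werner model with colored noise
gives locality for $w\ge(K_G(3)-1)p$. For small $p$, steering gives more. A
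state with maximally mixed marginals is unsteerable exactly when the
average of $|Tu|$ over unit vectors $u$ is at most
$1/2$~\cite{Jevtic,Nguyen}, and this also holds for POVMs~\cite{Zhang}.
For \eqref{state} the average is
$\int_0^1\sqrt{p^2+((1-w)^2-p^2)x^2}\,dx$, which puts the steering
threshold at $w=(1+o(1))\,p^2\ln(1/p)$. This exceeds the CHSH threshold by
an unbounded factor.

Let $w_B(p)$ be the infimum of those $w$ for which \eqref{state} has a local
hidden variable model for all finite-outcome POVMs on both sides.

\begin{theorem}
There are absolute constants $C,p_0>0$ such that, for $0<p\le p_0$, the
state \eqref{state} is local for all POVMs whenever
$w\ge\frac12p^2(1+Cp^{1/104})$. Consequently
\[
\frac{p^2}{2}\le1-\sqrt{1-p^2}\le w_B(p)\le\frac{p^2}{2}\bigl(1+Cp^{1/104}\bigr).
\]
\end{theorem}

In our model the parties share a classical polarization $s=\pm$, and each
of them occasionally flips it. The flips are correlated by a geometric
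construction, which produces the constant $1/2$. A POVM concentrated near
the poles of the Bloch sphere is simulated with one flip variable. Other
POVMs need an additional response on a rare event. The resulting
statistics are only approximately correct, but we show that a little more
noise cancels all errors exactly.

\paragraph{Notation.}
Write the nonzero effects of a POVM as
$\mu_iI+h_i\sigma_z+g_i\cdot(\sigma_x,\sigma_y)$ with $g_i\in\mathbb R^2$,
and put $a=\mu+h$, $b=\mu-h$. The POVM conditions are
\[
a_i,b_i\ge0,\qquad |g_i|^2\le a_ib_i,\qquad
\sum_ia_i=\sum_ib_i=1,\qquad\sum_ig_i=0.
\]
A \emph{field} $x$ assigns a number, or a plane vector, to each outcome of
each POVM. It is \emph{null} if $\sum_ix_i=0$ for each POVM. It is a
\emph{distribution} if $x_i\ge0$ and $\sum_ix_i=1$. Inequalities between
fields are meant for every outcome of every POVM. We write
$\|x\|=\sum_i|x_i|$, and $x_{\mathsf I}=\sum_{i\in\mathsf I}x_i$ for a set
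$\mathsf I$ of outcomes.

The kernel $x\otimes y$ has entries $x_iy_j$, with $x$ evaluated on Alice's
POVM and $y$ on Bob's. For vector fields the scalar product is understood.
Other quantities that belong to Bob carry a prime. Transposing Bob's
effects permutes his POVMs. After this relabeling the statistics of
\eqref{state} are
\begin{equation}\label{target}
P_{p,w}=\mu\otimes\mu+(1-w)\,h\otimes h+p\,g\otimes g .
\end{equation}
A kernel is \emph{local} if it equals $\int x_\omega\otimes y_\omega\,d\nu$
for a finite positive measure $\nu$ and distributions $x_\omega,y_\omega$.
For a normalized kernel such as \eqref{target}, this is a local hidden
variable model.

We use one small parameter $\eta>0$, and put
\[
\eps=\eta^{104},\quad\kappa=1-\eta,\quad
m_0=(\tfrac32+\eta)\eps^2,\quad n=m_0-\kappa\eps^2=(\tfrac12+2\eta)\eps^2 .
\]
In the end $p$ will be close to $2\eps$. Throughout, $\eta$ is below a
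sufficiently small absolute constant, and all constants in $C$ and
$O(\cdot)$ are absolute.

\paragraph{Correlated flips.}
The hidden variables are independent: a uniform sign $s$, a uniform unit
vector $\lambda\in\mathbb R^{18}$, and a uniform $t\in(0,t_0)$, where
$t_0=\frac12\E|\lambda_1|$. For a vector $x$ with $|x|\le t_0$, let $F_x$ be
the indicator of $t<\lambda\cdot x$. Integrating over $t$ and pairing
$\lambda$ with $-\lambda$ gives
\begin{equation}\label{crofton}
\E F_x=|x|,\qquad\E|F_x-F_y|=|x-y|,\qquad
\E[\sgn(\lambda\cdot e)F_x]=e\cdot x
\end{equation}
for every unit vector $e$. This is Crofton's classical representation of
Euclidean distance by random hyperplanes (see~\cite{Deza}).

For $\zeta\in\mathbb R^2$ with $|\zeta|\le\eta$, put
\[
m=|\zeta|^2+m_0,\quad\hat m=m-\eps^2,\quad\ell=m\hat m,\quad
k=(m,\sqrt{2\kappa\eps}\,\zeta)\in\mathbb R^3 .
\]
Define a vector with eight blocks, of dimensions $1,1,2,2,1,9,1,1$:
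\[
\Phi(\zeta)=\bigl(m-2\eps^2-2\ell;\ \sqrt2(\eps^2+2\ell);\
2\sqrt\kappa\,\eps\zeta;\ 2\sqrt\kappa\,\hat m\zeta;\ 2\ell;\
\sqrt2\,kk^{T};\ y;\ 0\bigr).
\]
Here $y\ge0$ is chosen so that $|\Phi(\zeta)|=m$. Let $J$ be the orthogonal
involution that changes the signs of blocks 1, 5 and 6, exchanges blocks 3
and 4, and exchanges blocks 7 and 8. The flips of Alice and Bob are
\[
f=F_{\Phi(\zeta)},\qquad f'=F_{J\Phi(\zeta')} .
\]
With $\lambda'=J\lambda$, exchanging the parties amounts to exchanging
$\lambda$ and $\lambda'$.

The choice of $\Phi$ is suggested by the classical focal
conics~\cite{Hilbert}. For $\zeta,\zeta'$ of order $\eps$, the two families
of points lie close to two paraboloids, each passing through the focus of
the other. The distance between points of such paraboloids is a function
of the first point plus a function of the second.

\begin{lemma}\label{flips}
The number $y$ exists, and
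\[
\E f=m,\qquad\E f'=m',\qquad
\E(f-m)(f'-m')=\eps^2+2\kappa\eps\,\zeta\cdot\zeta' .
\]
\end{lemma}

\begin{proof}
The condition $|\Phi|^2=m^2$ reads
\[
y^2=4\eta\eps^2(|\zeta|^2+\eps^2)+4(m\ell-\kappa\hat m^2|\zeta|^2)
-16\eps^2\ell-16\ell^2-2|k|^4 .
\]
We have $|\zeta|^2+\eps^2\ge m/2$, $\hat m^2|\zeta|^2\le m\ell$,
$m^2/3\le\ell\le m^2$ and $|k|^4\le2m^4+8\eps^2m^2$. So the right side is at
least
\[
\eps^2m(2\eta-32m)+m^3(\tfrac43\eta-20m),
\]
which is nonnegative because $m\le2\eta^2$.

Put $Q=k\cdot k'=mm'+2\kappa\eps\,\zeta\cdot\zeta'$ and $P=\eps^2+Q$.
Multiplying out,
\begin{align*}
\Phi(\zeta)\cdot J\Phi(\zeta')
&=-(m-2\eps^2)(m'-2\eps^2)+2\eps^4+2Q(\hat m+\hat m')-2Q^2\\
&=-mm'+2P(m+m')-2P^2 .
\end{align*}
Also $2P\le(\frac23+2\eta^2+2\eps)(m+m')\le m+m'$. Therefore
$|\Phi(\zeta)-J\Phi(\zeta')|=m+m'-2P$. Since $2ff'=f+f'-|f-f'|$,
\eqref{crofton} gives $\E ff'=P$.
\end{proof}

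\paragraph{Errors that noise can cancel.}
Put $\beta^+=a+\eps^2b$ and $\beta^-=b+\eps^2a$. The kernel
\begin{equation}\label{sigma}
\Sigma=\beta^+\otimes a+\beta^-\otimes b
=2(1+\eps^2)\,\mu\otimes\mu+2(1-\eps^2)\,h\otimes h
\end{equation}
is local, and it consists of colored and white noise only. We say that a
kernel $R$ \emph{costs at most} $c$ if both $c\Sigma+R$ and $c\Sigma-R$ are
local. Costs add under sums and scale under multiplication by constants.
We write $R\approx R'$ if $R-R'$ costs $O(\eta)$.

The kernel $\Sigma$ is invariant under exchanging the parties and under
exchanging $a$ with $b$. The next two lemmas therefore also hold after
either exchange. They are applied to vector fields component by component.

\begin{lemma}\label{absorb}
Let $\nu$ have total mass $|\nu|$, let $\tau\ge0$, and let
$x_\omega,y_\omega$ be null fields with $\|x_\omega\|\le1$ and
$|y_\omega|\le a+\tau b$. Suppose that $z=\int|x_\omega|\,d\nu+|\nu|a$
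satisfies $z\le c\beta^+$ and $\tau z\le c\beta^-$. Then
$R=\int x_\omega\otimes y_\omega\,d\nu$ costs at most $c$.
\end{lemma}

\begin{proof}
With a shared uniform sign, let Alice and Bob use the distributions
\[
|x_\omega|\pm x_\omega+(1-\|x_\omega\|)\,a,\qquad
(a+\tau b\pm y_\omega)/(1+\tau).
\]
As in~\cite{Barrett}, unused probability goes to a default distribution.
Integration against $(1+\tau)\nu$ shows that
$R+\tilde z\otimes(a+\tau b)$ is local, where $0\le\tilde z\le z$ and
$\sum_i\tilde z_i=|\nu|$. The remainder
\[
c\Sigma-\tilde z\otimes(a+\tau b)
=(c\beta^+-\tilde z)\otimes a+(c\beta^--\tau\tilde z)\otimes b
\]
is local, because both brackets are nonnegative and their sums do not
depend on the POVM. For $-R$, change the sign of $x_\omega$.
\end{proof}

Since $\eps^2\beta^+\le\beta^-$, the choice $\tau=\eps^2$ gives two rules for
null fields. They hold for either sign $s$.
\begin{itemize}
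\item[(A)] If $|y_\omega|\le\beta^s$, $\|x_\omega\|\le1$, $|\nu|\le c$ and
$\int|x_\omega|\,d\nu\le c\beta^s$, then
$\int x_\omega\otimes y_\omega\,d\nu$ costs at most $2c$.
\item[(B)] If $|x|\le c\beta^s$ and $|y|\le\beta^s$, then $x\otimes y$ costs
at most $4c$.
\end{itemize}
Rule (B) is rule (A) applied to $x/(2c)$ and a point mass $2c$.

Divide the outcomes of a POVM into the sets
$\sN=\{b\le\eta^2a\}$, $\sS=\{a\le\eta^2b\}$ and the remaining set $\sO$.
Put $\theta=\sqrt{ab}\,1_\sO$. Then
\[
|g|1_\sN\le\eta a,\qquad|g|1_\sS\le\eta b,\qquad
\eta\max(a,b)1_\sO\le\theta\le\eta^{-1}\min(a,b).
\]
Call the POVM \emph{axial} if $a_\sO+b_\sO\le\eta^3$, and \emph{oblique}
otherwise.

A null field $D$ is \emph{$+$small} if $|D|\le C(\eta a+\theta)$ on axial
POVMs and $|D|\le C\eta a$ on oblique ones. A null field $Y$ is
\emph{$+$bounded} if $|Y|\le C(a+\sqrt{ab}+\eps b)$. The terms $-$small and
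$-$bounded are defined by exchanging $a$ and $b$. An $s$-small field is
$s$-bounded, and $g$ is bounded for both signs.

\begin{lemma}\label{small}
If $D$ is $s$-small and $Y$ is $s$-bounded, then $\eps D\otimes Y\approx0$.
\end{lemma}

\begin{proof}
Take $s=+$. For $\eps\le x\le1$ we have $x|Y|\le C(a+x^2b)$. Put
$D_2=D1_\sO-D_\sO\,a$ on axial POVMs and $D_2=0$ on oblique ones. Then $D_2$
is null, and
\[
|D-D_2|\le C\eta a,\qquad\|D_2\|\le C\eta^3,\qquad
|D_2|\le C(\eta^{-1}\min(a,b)+\eta^3a).
\]
With $x=\eps$, rule (B) gives $\eps(D-D_2)\otimes Y\approx0$.

For the remaining term take $x=\eta^{-2}\eps$ and write
$\eps D_2\otimes Y=\eta^5(\eta^{-3}D_2)\otimes(xY)$. Apply
Lemma~\ref{absorb} with a point mass $C\eta^5$ and $\tau=\eta^{-4}\eps^2$.
Here $z\le C(\eta\min(a,b)+\eta^5a)$. Hence $z\le C\eta\beta^+$ and
$\tau z\le C\eta\beta^-$.
\end{proof}

\paragraph{The axis of a POVM.}
To each POVM we assign a vector $\zeta$, which selects its flip variable.
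We also assign distributions $\phi^\pm$, which govern the outcome after a
flip, and a null field $g^*$, which will be simulated separately.

\emph{Axial POVMs.} Put $g^*=0$. Let $\zeta$ be the shorter of $g_\sN$ and
$-g_\sS$, so that $|\zeta|\le\eta$. For $i\in\sS$ put
\[
\chi_i=\sqrt{(a_i/b_i+n)/(|\zeta|^2+n)} .
\]
We have $0<b_\sS\le1$ and $\sum_\sS\sqrt{a_ib_i}\ge|\zeta|$. Convexity of
$\sqrt{x^2+n}$ therefore gives $\sum_\sS b_i\chi_i\ge b_\sS$. Since
$\min(\chi^2,2\chi)\ge2\chi-1$, the numbers $b_i\min(\chi_i^2,2\chi_i)$ have
sum at least $b_\sS$. Define $\phi^+$ on $\sS$ by scaling them down to sum
$b_\sS$, and put $\phi^+=b$ outside $\sS$. Define $\phi^-$ in the same way,
exchanging $a$ with $b$ and $\sS$ with $\sN$.

\emph{Oblique POVMs.} Put $\zeta=0$, $\phi^+=b$ and $\phi^-=a$. Define
$\sN_1,\sS_1,\sO_1$ like $\sN,\sS,\sO$, with $\eta^{12}$ in place of
$\eta^2$. Since $\|\theta\|\ge\eta^4/2$, the distribution
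$\pi=\theta/\|\theta\|$ is at most $2\eta^{-4}\theta$. Define the null fields
\[
D^+=g1_{\sN_1}-g_{\sN_1}\pi,\qquad D^-=g1_{\sS_1}-g_{\sS_1}\pi,\qquad
g^*=g-D^+-D^- .
\]
From $|g_{\sN_1}|,|g_{\sS_1}|\le\eta^6$ we get
\begin{equation}\label{obl}
\begin{gathered}
|D^+|\le3\eta a,\qquad|D^-|\le3\eta b,\qquad|D^\pm|\le\sqrt{ab},\\
|g^*|\le(1+4\eta^2)\sqrt{ab}\,1_{\sO_1}\le2\eta^{-6}\min(a,b).
\end{gathered}
\end{equation}

For both kinds of POVM,
\begin{equation}\label{phi}
(|\zeta|^2+n)\phi^+\le a+nb,\qquad
\sqrt{|\zeta|^2+n}\;\phi^+\le\min\bigl\{2\sqrt{b(a+nb)},\,3\eta b\bigr\}.
\end{equation}
On the set $\sS$ of an axial POVM this follows from
$\phi^+\le b\min(\chi^2,2\chi)$. In all other cases it follows from
$\phi^+=b$ and $|\zeta|^2b\le a$. The same bounds hold for $\phi^-$ with $a$
and $b$ exchanged.

Introduce the null fields
\[
E^+=\phi^+-b,\quad E^-=\phi^--a,\quad\Delta^s=E^s-2sh,\quad
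G^s=-s\,\zeta\Delta^s .
\]
Thus $\Delta^+=\phi^+-a$ and $\Delta^-=\phi^--b$. Since
$m\le3(|\zeta|^2+n)$, \eqref{phi} implies
\begin{equation}\label{bounds}
m|\Delta^s|\le3\beta^s,\qquad\sqrt m\,|E^+|\le C\eta b,\qquad
\sqrt m\,|E^-|\le C\eta a .
\end{equation}
In the last two bounds $\sqrt m$ may be replaced by the smaller number
$\eps$.

\begin{lemma}\label{transverse}
For each sign $s$,
$\ \eps\,g\otimes g\approx\eps\,(G^s+g^*)\otimes(G^s+g^*)$.
\end{lemma}

\begin{proof}
By symmetry take $s=+$. We write $g-G^+-g^*=A+B$, where $A$ is $+$small and
$B$ is both $-$small and $+$bounded. On oblique POVMs take $A=D^+$ and
$B=D^-$, and use \eqref{obl}.

On axial POVMs start with $A=g1_\sN-\zeta a$ and $B=g1_\sS+\zeta\phi^+$. Add
$g1_\sO$ to $B$ if $\zeta=g_\sN$, and to $A$ otherwise. Both fields are then
null. The required bounds follow from \eqref{phi}, which gives
$|\zeta|\phi^+\le3\eta b$ and $|\zeta|\phi^+\le2\sqrt{ab}+2\eps b$.

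Now expand $g\otimes g-(g-A-B)\otimes(g-A-B)$. Each of the eight terms has
one small factor and one bounded factor of the same sign, so
Lemma~\ref{small} applies.
\end{proof}

\paragraph{The basic response.}
Put $E=E^+-E^-$ and $H=(1-2\kappa m_0)h+\kappa^2\eps^2E$. Each party computes
the flip for the vector $\zeta$ of its POVM and forms
\begin{equation}\label{basic}
q^0=\mu+sH+\kappa(f-m)\Delta^s .
\end{equation}
This field sums to one. For $s=+$ it can be rewritten as
\[
q^0=(1-\kappa f+\kappa|\zeta|^2)\,a
+\kappa\bigl[nb+(f-|\zeta|^2-n)\phi^+\bigr]-\kappa^2\eps^2E^- .
\]
The square bracket is nonnegative if $f=1$. It is at least $-a$ if $f=0$,
by \eqref{phi}. In both cases $q^0\ge\eta a-\eps^2|E^-|\ge0$, by
\eqref{bounds}. The case $s=-$ is symmetric, so $q^0$ is a distribution.

Define
\begin{equation}\label{p1}
p_1=2\kappa^3\eps,\qquad
w_1=1-(1-2\kappa m_0)^2-4\kappa^2\eps^2=(2+O(\eta))\eps^2 .
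\end{equation}
Lemma~\ref{flips} gives
\[
\E\,q^0\otimes q^0=\mu\otimes\mu+H\otimes H
+\frac{\kappa^2\eps^2}2\sum_s\Delta^s\otimes\Delta^s
+\frac{p_1}2\sum_sG^s\otimes G^s .
\]
The two middle terms add up to
\[
(1-w_1)h\otimes h+\frac{\kappa^2\eps^2}2\sum_sE^s\otimes E^s
+\kappa^4\eps^4E\otimes E-2\kappa^3m_0\eps^2(h\otimes E+E\otimes h).
\]
By \eqref{bounds}, $\eps|E^s|\le C\eta\beta^{-s}$. The fields $\eps^2|h|$ and
$\eps^3|E|$ are at most $C\min(\beta^+,\beta^-)$. Rule (B) thus removes every
term except the first, and
\begin{equation}\label{q0q0}
\E\,q^0\otimes q^0\approx\mu\otimes\mu+(1-w_1)h\otimes h
+\frac{p_1}2\sum_sG^s\otimes G^s .
\end{equation}

\paragraph{The additional response for oblique POVMs.}
It remains to produce the terms with $g^*$. We adapt the quadratic decoding
of three signs from~\cite{ZZBC}, which builds on~\cite{Renner}. Here one of
the signs has to be the flip variable, so we use a nonorthogonal frame.

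For $i\in\sO_1$ put $z_i=(\sqrt\kappa\,g_i^*,h_i)\in\mathbb R^3$ and
$\gamma_i=(\mu_i^2-|z_i|^2)/(2\mu_i)$. By \eqref{obl},
$\kappa|g_i^*|^2\le(1-\eta/2)a_ib_i$. Hence
$\gamma_i\ge\frac\eta4\min(a_i,b_i)\ge\frac14\eta^{13}\mu_i$. Let $\Pi$
project onto the $xy$ plane, write $v_\perp=\Pi v$, and set
\[
\Gamma=\sum_{i\in\sO_1}\bigl(z_iz_i^T/\mu_i+\gamma_i\Pi\bigr),\qquad
\operatorname{tr}\Gamma=\mu_{\sO_1}.
\]
The $xy$ block of $\Gamma$ is positive definite. Let $e_1,e_2$ be its
orthonormal eigenvectors. Put $d_j=\Gamma e_j/|\Gamma e_j|$ for $j=1,2$, and
$d_3=(0,0,1)$. These unit vectors form a basis. Taking the Schur complement
of the $xy$ block shows that $\Gamma$ is a nonnegative combination of the
three matrices $d_jd_j^T$.

Given signs $\xi_1,\xi_2,\xi_3$, define $v$ by $d_j\cdot v=\xi_j$. Then
$v_z=\xi_3$ and $v^T\Gamma v=\operatorname{tr}\Gamma$. In particular
$|v_\perp|^2\le4\eta^{-13}$. For $i\in\sO_1$ put
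\[
u_i(v)=\frac{(\mu_i+z_i\cdot v)^2}{2\mu_i}+\frac{\gamma_i}2|v_\perp|^2
-\mu_i-h_iv_z .
\]
Put $u=0$ on the other outcomes and on axial POVMs. The identities
$v^T\Gamma v=\mu_{\sO_1}$ and $g^*_{\sO_1}=0$ show that $u$ is null. Moreover,
\begin{equation}\label{u}
\begin{gathered}
\mu+hv_z+u(v)\ge0,\qquad|u(v)|\le C\eta^{-25}\min(a,b),\\
u(sv)=u^{\rm e}+s\sqrt\kappa\,g^*\cdot v_\perp ,
\end{gathered}
\end{equation}
where $u^{\rm e}=\frac12(u(v)+u(-v))$.

For $d\in\mathbb R^3$, let $\hat d\in\mathbb R^{18}$ have $d_z$ in block 1,
$-d_\perp$ in block 3 and zeros elsewhere. Alice takes
\[
\xi_1=\sgn(\lambda'\cdot\hat d_1),\qquad\xi_2=\sgn(\lambda'\cdot\hat d_2),
\qquad\xi_3=1-2f .
\]
Bob does the same with $\lambda$ and $f'$. Let $\Omega$ be the event
$t\le\eps|\lambda_1|$. It has probability $2\eps$ and is unchanged when
$\lambda$ is replaced by $\lambda'$. The final response is
\begin{equation}\label{final}
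q=q^0+U,\qquad U=\kappa\bigl(1_\Omega u(sv)-\E_s[1_\Omega u(sv)]\bigr),
\end{equation}
where $\E_s$ is the average at fixed $s$. On an oblique POVM, \eqref{basic}
reduces to $q^0=\kappa(\mu+s\xi_3h)+\eta(\mu+sh)$. The subtracted average in
\eqref{final} has modulus at most
$C\eps\eta^{-25}\min(a,b)\le\eta(\mu+sh)$. By \eqref{u}, $q$ is therefore a
distribution.

\begin{lemma}\label{cross}
$\E\,U\otimes U\approx0$ and
$\E\,U\otimes q^0\approx\frac12p_1\sum_sg^*\otimes G^s$.
\end{lemma}

\begin{proof}
By \eqref{u} and rules (A) and (B), $\E\,U\otimes U$ costs
$O(\eps\eta^{-50})$. Since $\E_sU=0$,
\[
\E\,U\otimes q^0=\frac{\kappa^2}2\sum_s
\E_s\bigl[1_\Omega u(sv)\otimes(f'-m')\Delta^s\bigr].
\]
The part containing $m'$ costs $O(\eps\eta^{-25})$, by \eqref{bounds} and
rule (B).

Next, $\Delta^++\Delta^-=E^++E^-$. So the part containing $u^{\rm e}$ consists
of the kernels $\E[u^{\rm e}\otimes1_\Omega f'E^s]$. We have $\|E^s\|\le2$ and
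\[
\E[1_\Omega f']\,|E^s|\le\sqrt{2\eps m'}\,|E^s|\le C\sqrt\eps\,\beta^{-s}.
\]
By rule (A) with the parties exchanged, this part costs
$O(\eps^{1/2}\eta^{-25})$. We are left with
\begin{equation}\label{odd}
\frac{\kappa^{5/2}}2\sum_ss\,
\E\bigl[(g^*\cdot v_\perp)\otimes1_\Omega f'\Delta^s\bigr].
\end{equation}

Write $1_\Omega f'=f^*+\psi$, where $f^*$ is the indicator of
$t<\lambda'\cdot x$ and
\[
x=\Phi(\zeta')\ \text{ if }m'\le\eps^{3/2},\qquad
x=\min(m',\eps)\,\mathbf e\ \text{ otherwise}.
\]
Here $\mathbf e$ is the first basis vector of $\mathbb R^{18}$. In both cases
$|\psi|\le1$, and $\psi$ vanishes for $t>\eps$. Define $V\in\mathbb R^3$ by
$d\cdot V=\hat d\cdot x$ for all $d$, and put $\delta=\E[\xi_3f^*]-V_z$. Only
oblique POVMs of Alice contribute to \eqref{odd}, and they have $\zeta=0$.
So $V$ and $\delta$ depend only on Bob's POVM. We claim that
\begin{equation}\label{claim}
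\E|\psi|+|\delta|+|V_\perp+2\sqrt\kappa\,\eps\zeta'|\le C\eps^{1/4}m' .
\end{equation}

Suppose first that $m'\le\eps^{3/2}$. The third term is then zero. If
$\psi\ne0$, then $\eps|\lambda_1|<t<m'$. The density of $\lambda_1$ is
bounded, so $\E|\psi|\le Cm'^2/\eps\le C\eps^{1/2}m'$. Lemma~\ref{flips}
gives $\delta=2\ell'-2m_0m'$, so $|\delta|\le2m'^2$.

Suppose now that $m'>\eps^{3/2}$. Then $V_\perp=0$ and
$\eps|\zeta'|\le\eps\sqrt{m'}\le\eps^{1/4}m'$. Also
$|\delta|=2\E[ff^*]\le2m_0\le4\eps^{1/2}m'$. The variable $f^*$ is almost
surely $1_\Omega$ times the indicator of $t<m'\lambda'_1$, and
\[
|\Phi(\zeta')-m'\mathbf e|^2=4m'(\eps^2+\ell')\le4m'(\eps^2+m'^2).
\]
By \eqref{crofton},
$\E|\psi|\le\min\{2\eps,\,2\eps\sqrt{m'}+2m'^{3/2}\}
\le2(\eps^{1/4}+\eps^{1/3})m'$. This proves \eqref{claim}.

By \eqref{bounds}, \eqref{claim} and rule (A) on the event $t\le\eps$, the
part of \eqref{odd} containing $\psi$ costs
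$O(\eps^{1/4}\eta^{-25})=O(\eta)$.

For the part containing $f^*$, \eqref{crofton} gives
$\E[\xi_jf^*]=d_j\cdot V$ for $j=1,2$. Hence $\E[vf^*]=V+\delta d^*$, where
$d^*$ is the third vector of the basis dual to $d_1,d_2,d_3$. This vector is
half the difference of two values of $v$, so
$|d^*_\perp|\le2\eta^{-13/2}$. By \eqref{obl}, \eqref{bounds}, \eqref{claim}
and rule (B), both
\[
(g^*\cdot d^*_\perp)\otimes\delta\Delta^s\qquad\text{and}\qquad
g^*\otimes(V_\perp+2\sqrt\kappa\,\eps\zeta')\Delta^s
\]
cost $O(\eta)$. We may thus replace $\E[v_\perp f^*]$ by
$-2\sqrt\kappa\,\eps\zeta'$. This turns \eqref{odd} into
$\kappa^3\eps\sum_sg^*\otimes G^s$, as required.
\end{proof}

\paragraph{Proof of the theorem.}
By \eqref{obl} and rule (B), $\eps\,g^*\otimes g^*\approx0$. Combine this with
\eqref{q0q0}, Lemma~\ref{cross} and its version with the parties exchanged,
and then apply Lemma~\ref{transverse}:
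\begin{align*}
\E\,q\otimes q&\approx\mu\otimes\mu+(1-w_1)h\otimes h
+\frac{p_1}2\sum_s(G^s+g^*)\otimes(G^s+g^*)\\
&\approx P_{p_1,w_1}.
\end{align*}
The left side is local. By the definition of cost, $P_{p_1,w_1}+c\Sigma$ is
then local for $c=C_0\eta$, with an absolute constant $C_0$. By
\eqref{sigma}, its normalization is exactly $P_{p,w}$ with
\[
p=\frac{p_1}{1+2c(1+\eps^2)},\qquad w=\frac{w_1+4c\eps^2}{1+2c(1+\eps^2)} .
\]
From \eqref{p1} we get $p=(2+O(\eta))\eps$ and $w=(2+O(\eta))\eps^2$. Thus
$w=\frac12p^2(1+O(p^{1/104}))$.

The number $p$ depends continuously on $\eta$ and tends to zero with it, so
it takes every sufficiently small positive value. Any larger $w$ is reached
by mixing with the state that has the same $p$ and $r=0$, which is separable
for $p\le1/3$. The lower bound on $w_B$ is the CHSH violation.\qed

\medskip
The theorem extends to every two-qubit state with maximally mixed
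marginals and $T_2\le p_0$. After local rotations, the statistics of such a
state are $\mu\otimes\mu+T_1h\otimes h+T_2\,g\otimes\Lambda g$, where
$\Lambda$ is a $2\times2$ matrix of norm at most one. Replacing $g$ by
$\Lambda g$ maps POVMs to POVMs. The state is therefore local for all POVMs if
\begin{equation}\label{general}
T_1\le1-\tfrac12T_2^2\bigl(1+CT_2^{1/104}\bigr),
\end{equation}
whereas it violates the CHSH inequality if $T_1>1-\frac12T_2^2$.

The table collects the thresholds for the state \eqref{state}.

\begin{table}[htb]
\centering
\begin{tabular}{lll}
\hline
Property & Critical white noise as $p\to0$ & Source\\
\hline\hline
Entanglement & $2p$ & \cite{DV}\\
Steering & $(1+o(1))\,p^2\ln(1/p)$ & \cite{Jevtic,Nguyen,Zhang}\\
Bell nonlocality, any POVMs & $\frac12p^2\bigl(1+O(p^{1/104})\bigr)$ & this work\\
CHSH violation & $\frac12p^2\bigl(1+O(p^2)\bigr)$ & \cite{Horodecki}\\
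\hline
\end{tabular}
\end{table}

\section{Conclusions}

For a Bell state of small weight $p$ in colored noise, Bell nonlocality
disappears at a white noise weight $(1+o(1))\,p^2/2$. This statement covers
all single-copy, nonsequential Bell tests with arbitrary POVMs on both
photons. More settings, more outcomes and nonprojective measurements can
raise the noise tolerance of the CHSH test only by a factor that tends to
one. By \eqref{general}, the same holds for all nearby states with maximally
mixed marginals.

Entanglement, steering and Bell nonlocality vanish on three different
scales: $p$, $p^2\ln(1/p)$ and $p^2$. In particular, as $p\to0$, the state is
local for all but a vanishing fraction of the noise levels at which it is
steerable.

The result is asymptotic. We have not optimized the exponent $1/104$ or
evaluated $C$ and $p_0$, so we make no numerical claim about the data
of~\cite{Bovino}. The proof also does not decide whether $w_B(p)$ equals
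$1-\sqrt{1-p^2}$ exactly for small $p$.

\end{document}
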